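\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools, amsthm, amssymb, stmaryrd}
\usepackage[DIV=11]{typearea}
\usepackage[hidelinks]{hyperref}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\tfg}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title[Isomorphism Theorems for Topological Full Groups]{A Short Proof of the Isomorphism Theorems for Topological Full Groups of Ample Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

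\begin{document}

\begin{abstract}
Nyland and Ortega extended Matui's Isomorphism Theorem to two classes of ample groupoids over locally compact spaces. We give one elementary, self-contained proof that covers both. It compares two actions of the same group directly, and uses neither a reconstruction theorem of Rubin or Fremlin nor an algebraic description of rigid stabilizers. For non-wandering groupoids the proof also removes the countability assumption, and it applies to the commutator subgroup when all orbits have at least four points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}
That a dynamical system can be recovered from a group attached to it is a theme going back to Dye~\cite{Dye}. Giordano, Putnam and Skau~\cite{GPS} proved results of this kind for minimal homeomorphisms of the Cantor set. Matui~\cite[Theorem~3.10]{Mat} then showed that a minimal effective second countable Hausdorff \'etale groupoid $\GG$ over the Cantor set is determined by its topological full group $\tfg{\GG}$, and even by the commutator subgroup $\DD(\tfg{\GG})$. Nyland and Ortega~\cite{NO} passed to locally compact unit spaces and obtained two isomorphism theorems, one for minimal groupoids and one for non-wandering groupoids. These are Theorems~\ref{intro:min} and~\ref{intro:nw} below.

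The difficulty in all these results is \emph{spatial realization}: one has to show that an abstract group isomorphism is conjugation by a homeomorphism. For minimal groupoids there are two standard routes. Both begin by describing in group-theoretic terms the \emph{rigid stabilizers}, that is, the subgroups of elements supported in a given set. The first route is Fremlin's~\cite[384D]{Frem}, followed in \cite{BM}, \cite{Mat} and~\cite{Law}. It reaches the rigid stabilizer of the support of an involution through four successively defined subsets of the group. The second route, taken in~\cite{Nek}, is to quote Rubin's theorem on locally dense actions~\cite{Rub}. The short proof of that theorem by Belk, Elliott and Matucci~\cite{BEM} finds the rigid stabilizers using an ``algebraic disjointness'' relation and twelfth powers, and then recovers points as equivalence classes of ultrafilters. A further approach, through the study of arbitrary homomorphisms between full groups, is due to Matte Bon~\cite{MB}.

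The realization theorems of \cite{Mat} and~\cite{BEM} require every point to lie in arbitrarily small supports, which fails for general non-wandering groupoids. The proof of Theorem~\ref{intro:nw} in~\cite{NO} is accordingly longer. It quotes one result of Rubin to recover the Boolean algebra of regular open sets, and another to recognize the clopen sets in it. It then detects compactness by a cardinality argument and applies Stone duality. The earlier proof by Medynets~\cite{Med}, for group actions on the Cantor set, has the same outline and starts from Fremlin's theorem.

\subsection*{Our results}
We prove the following two theorems from the definitions, by a single argument.

\begin{introtheorem}[{cf.\ \cite[Theorem~7.2]{NO}}]\label{intro:min}
For minimal effective ample Hausdorff groupoids $\GG_1$ and $\GG_2$ without isolated units,
\[ \GG_1 \cong \GG_2 \iff \tfg{\GG_1} \cong \tfg{\GG_2} \iff \DD(\tfg{\GG_1}) \cong \DD(\tfg{\GG_2}). \]
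\end{introtheorem}

\begin{introtheorem}[{cf.\ \cite[Theorem~7.10]{NO}}]\label{intro:nw}
For non-wandering effective ample Hausdorff groupoids $\GG_1$ and $\GG_2$ in which all orbits have at least three points, every isomorphism $\tfg{\GG_1} \to \tfg{\GG_2}$ is spatial, and
\[ \GG_1 \cong \GG_2 \iff \tfg{\GG_1} \cong \tfg{\GG_2}. \]
\end{introtheorem}

Here groupoids are compared as topological groupoids, and groups as abstract groups. In~\cite{NO} the unit spaces in Theorem~\ref{intro:nw} are also assumed to be second countable. Whether that theorem holds for commutator subgroups is left open in \cite[Remark~7.11]{NO}. Our argument gives the following with no extra work.

\begin{introtheorem}[cf.\ Theorem~\ref{thm:main}]\label{intro:comm}
If all orbits have at least four points, then Theorem~\ref{intro:nw} also holds with $\DD(\tfg{\GG_i})$ in place of $\tfg{\GG_i}$.
\end{introtheorem}

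For the assertion that isomorphisms are spatial, four cannot be lowered to three (Example~\ref{ex:three}).

The simplification comes from not describing any subgroup algebraically. We view the isomorphism as one group acting on two spaces $X$ and $Y$, choose elements of small support in one space, and test them in the other. This shows in a few lines that an inclusion between two supports holds in $X$ exactly when it holds in $Y$ (Lemma~\ref{lem:piece} and Proposition~\ref{prop:supports}). The supports are compact and open to begin with, so there are no clopen or compact sets left to recognize. The homeomorphism sends $x \in X$ to the point of $Y$ that lies in the supports of the same group elements.

Several ingredients are borrowed, and the closest earlier argument is Fremlin's, as presented in \cite[Section~3]{Mat}. From it we take the idea of cutting an involution into commuting pieces and using these to test other elements \cite[Lemma~3.3]{Mat}. We locate points by intersecting supports, as in the proof of \cite[Theorem~3.5]{Mat}, though under a weaker hypothesis. Medynets observed that orbits with three points give enough supports to generate the topology \cite[Section~2]{Med}. The passage from a spatial isomorphism to a groupoid isomorphism is standard (\cite[Section~3]{Ren}, \cite[Proposition~3.8]{Mat}, \cite[Section~4]{NO}). Everything we use is proved below.

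\subsection*{Pr\'ecis}
Section~\ref{sec:prelim} fixes terminology. In Section~\ref{sec:tfg} we construct the group elements we need, and in Section~\ref{sec:germ} we recover the groupoid from the action. Section~\ref{sec:spatial} is the core of the paper and depends only on Subsection~\ref{subs:top}. The isomorphism theorems are deduced in Section~\ref{sec:iso}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Topological notions}\label{subs:top}
Let $X$ be a non-empty \emph{Boolean space}, meaning a Hausdorff space in which the compact open sets form a basis. The \emph{support} $\supp(\gamma)$ of a homeomorphism $\gamma$ of $X$ is the closure of the set of points that it moves. We say that $\gamma$ is \emph{supported in} $A$ if $\supp(\gamma) \subseteq A$, and that $\gamma$ \emph{displaces} $A$ if $\gamma(A) \cap A = \emptyset$. An \emph{involution} is an element of order exactly two, and $[\alpha,\beta] = \alpha\beta\alpha^{-1}\beta^{-1}$. The following facts are immediate and will be used freely.
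\begin{itemize}
\item Homeomorphisms with disjoint supports commute.
\item If $\gamma$ commutes with $\delta$, then $\gamma$ preserves $\supp(\delta)$. So if $\gamma$ displaces $A$, then it commutes with no nontrivial homeomorphism supported in $A$.
\item An open set that meets $\supp(\gamma)$ has a non-empty open subset displaced by $\gamma$. Applying this twice, we see that if $\gamma$ and $\delta$ have open supports that meet, then some point is moved by both.
\end{itemize}

A \emph{piece} of an involution $\tau$ is a homeomorphism $\beta$ that agrees with $\tau$ on $\supp(\beta)$. Its support is then $\tau$-invariant, so on each set $\{x,\tau(x)\}$ it acts either as $\tau$ or as the identity. Hence $\beta^2 = 1$, and \emph{any two pieces of $\tau$ commute}. If $\alpha$ commutes with $\tau$, then $\alpha\beta\alpha^{-1}$ is again a piece of $\tau$.

A \emph{space-group pair} $(\Gamma,X)$ consists of a non-empty Boolean space $X$ and a group $\Gamma$ of homeomorphisms of $X$, all of which have compact open support. Given two such pairs, a group isomorphism $\Phi \colon \Gamma_1 \to \Gamma_2$ is \emph{spatial} if some homeomorphism $\phi \colon X_1 \to X_2$ satisfies $\Phi(\gamma) = \phi\gamma\phi^{-1}$ for all $\gamma \in \Gamma_1$.

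\subsection{\'Etale groupoids}
Let $\GG$ be an \'etale groupoid with unit space $\GG^{(0)}$, source map $s$ and range map $r$. It is \emph{ample} if $\GG^{(0)}$ is Boolean, and \emph{effective} if every open set of arrows $g$ with $s(g) = r(g)$ consists of units. A \emph{bisection} is an open set $U \subseteq \GG$ on which $s$ and $r$ are injective. It defines a homeomorphism $\pi_U \colon s(U) \to r(U)$ by $s(g) \mapsto r(g)$ for $g \in U$, and it is \emph{full} if $s(U) = r(U) = \GG^{(0)}$. Products and inverses of bisections are bisections, and they induce the composite and inverse maps. In an ample groupoid the compact bisections form a basis.

The \emph{orbit} of a unit $x$ is $r(s^{-1}(x))$. An ample groupoid is \emph{minimal} if all orbits are dense. It is \emph{non-wandering} if every non-empty clopen (equivalently, open) set of units contains two distinct points of one orbit \cite[Definition~7.8]{NO}.

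\section{The topological full group}\label{sec:tfg}

In this section $\GG$ is an effective ample Hausdorff groupoid and $X = \GG^{(0)}$.

\begin{definition}[{\cite[Definition~3.2]{NO}}]
The \emph{topological full group} $\tfg{\GG}$ is the group of compactly supported homeomorphisms $\pi_U$ given by full bisections $U$. We write $\DD(\tfg{\GG})$ for its commutator subgroup.
\end{definition}

\begin{lemma}\label{lem:germ}
Let $U$ and $V$ be bisections, and let $g \in U$ and $h \in V$ have the same source~$x$. Then $g = h$ if and only if $\pi_U$ and $\pi_V$ agree near $x$. Consequently, every element of $\tfg{\GG}$ has compact open support.
\end{lemma}
\begin{proof}
If $g = h$, then the maps agree on $s(U \cap V)$. If they agree on an open neighbourhood $A$ of $x$, then $V^{-1}UA$ is an open set of arrows with equal source and range. Its element $h^{-1}g$ is therefore a unit, so $g = h$. Taking $U$ full and $V = X$, we get $\supp(\pi_U) = s(U \setminus X)$. This set is open because $X$ is closed in the Hausdorff groupoid $\GG$.
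\end{proof}

Let $V$ be a non-empty compact bisection with $s(V) \cap r(V) = \emptyset$. Adjoining to $V \cup V^{-1}$ the units outside $s(V) \cup r(V)$ gives a full bisection. It defines an involution in $\tfg{\GG}$ that exchanges $s(V)$ with $r(V)$ and fixes all other points. We call this a \emph{transposition along} any $g \in V$. If $s(g) \neq r(g)$, then by taking $V$ small we find a transposition along $g$ supported in any given open set containing $s(g)$ and $r(g)$.

We need two kinds of commutators. Both constructions appear in \cite[Proposition~3.6 and Lemma~3.7]{Mat}, up to small changes.

\begin{lemma}\label{lem:three}
Let $x, x', x''$ be distinct points of one orbit, lying in an open set $A$, and let $g$ be an arrow from $x$ to $x'$. Then some $\pi_U \in \DD(\tfg{\GG})$ with $g \in U$ is supported in~$A$.
\end{lemma}
\begin{proof}
Take a transposition $\tau$ along $g$ supported in $A \setminus \{x''\}$, and a transposition $\sigma$ supported in $A$ with $\sigma(x) = x''$. Then $\sigma\tau\sigma$ is the identity near $x$, so $[\tau,\sigma]$ agrees with $\tau$ near $x$. By Lemma~\ref{lem:germ}, the bisection of $[\tau,\sigma]$ contains $g$.
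\end{proof}

\begin{lemma}\label{lem:cut}
Suppose that $\GG$ is non-wandering. If an involution $\tau \in \tfg{\GG}$ displaces a non-empty open set $A$, then $\DD(\tfg{\GG})$ contains a nontrivial piece of $\tau$ supported in $A \cup \tau(A)$.
\end{lemma}
\begin{proof}
Write $\tau = \pi_U$. For a non-empty compact open set $C \subseteq A$, let $\tau_C$ be the transposition defined by the bisection $UC$. It is the piece of $\tau$ with support $C \cup \tau(C)$. As $\GG$ is non-wandering, there is a transposition $\sigma$ supported in $A$, exchanging $C$ and $C'$, say. The elements $\sigma$ and $\tau\sigma\tau$ have disjoint supports, so their product $\rho$ commutes with $\tau$. Since $\rho(C) = C'$, we obtain $[\rho,\tau_C] = \tau_{C'}\tau_C = \tau_{C \cup C'}$.
\end{proof}

\section{The groupoid of germs}\label{sec:germ}

The arrows of the groupoid are the germs of the group elements. This reduces the isomorphism theorems to spatial realization.

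\begin{proposition}\label{prop:germs}
For $i = 1,2$, let $\GG_i$ be an effective ample Hausdorff groupoid whose orbits have at least three points, and let $\DD(\tfg{\GG_i}) \leq \Gamma_i \leq \tfg{\GG_i}$. Then every homeomorphism $\phi$ between the unit spaces with $\phi\Gamma_1\phi^{-1} = \Gamma_2$ extends to an isomorphism of topological groupoids $\GG_1 \to \GG_2$.
\end{proposition}
\begin{proof}
For $\gamma = \pi_U \in \Gamma_i$ and a unit $x$, let $\gamma_x$ be the arrow in $U$ with source $x$. By Lemma~\ref{lem:germ} this is well defined, and $\gamma_x = \delta_y$ exactly when $x = y$ and $\gamma = \delta$ near $x$. The range of $\gamma_x$ is $\gamma(x)$, and $\gamma_{\delta(x)}\delta_x = (\gamma\delta)_x$.

By Lemma~\ref{lem:three}, every arrow with distinct source and range has the form $\gamma_x$. Any other arrow $g$ is a product $(gh^{-1})h$ of two such arrows, where $h$ leads from $s(g)$ to another point, so it has this form too. Thus the bisections of the elements of $\Gamma_i$ cover $\GG_i$. Their open subsets $\{\gamma_x \mid x \in A\}$, with $A$ open, therefore form a basis. It follows that $\gamma_x \mapsto (\phi\gamma\phi^{-1})_{\phi(x)}$ is a well-defined bijection $\GG_1 \to \GG_2$ that preserves products and carries one basis onto the other.
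\end{proof}

\section{A spatial realization theorem}\label{sec:spatial}

\subsection{The class $K^I$}

\begin{definition}\label{def:KI}
A space-group pair $(\Gamma,X)$ belongs to the class $K^I$ if the following hold.
\begin{enumerate}
\item[(I1)] Every non-empty open set contains the support of an involution in $\Gamma$.
\item[(I2)] If an involution $\tau \in \Gamma$ displaces a non-empty open set $A$, then $\Gamma$ contains a nontrivial piece of $\tau$ supported in $A \cup \tau(A)$.
\item[(I3)] For distinct $x, y \in X$ there is $\gamma \in \Gamma$ with $x \in \supp(\gamma)$ and $y \notin \supp(\gamma)$.
\end{enumerate}
\end{definition}

By (I1), \emph{in every non-empty open set one can support two non-commuting involutions of~$\Gamma$}. Indeed, take any involution supported there, and then a second one supported in an open subset that the first displaces.

\begin{theorem}\label{thm:spatial}
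If $(\Gamma_1,X)$ and $(\Gamma_2,Y)$ belong to $K^I$, then every group isomorphism $\Gamma_1 \to \Gamma_2$ is spatial.
\end{theorem}

For the proof we identify the two groups along the isomorphism. So one group $\Gamma$ acts faithfully on both $X$ and $Y$, and we seek an equivariant homeomorphism $X \to Y$. We write $\supp_X$ and $\supp_Y$ for the supports in the two actions, and say \emph{$X$-piece} for a piece with respect to the action on $X$. All group elements below lie in $\Gamma$.

\subsection{Comparing supports}

\begin{lemma}\label{lem:piece}
If $\beta$ is an $X$-piece of an involution $\tau$, then $\supp_Y(\beta) \subseteq \supp_Y(\tau)$.
\end{lemma}
\begin{proof}
Otherwise $\beta$ displaces a non-empty open set $B \subseteq Y \setminus \supp_Y(\tau)$. Choose non-commuting elements $\alpha_1, \alpha_2$ supported in $B$, and consider
\[ [\alpha_i,\beta] = (\alpha_i\beta\alpha_i^{-1})\,\beta = \alpha_i\,(\beta\alpha_i^{-1}\beta), \qquad i = 1,2. \]
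As $\alpha_i$ commutes with $\tau$, the middle expression is a product of $X$-pieces of $\tau$. Hence $[\alpha_1,\beta]$ and $[\alpha_2,\beta]$ commute. As $\beta\alpha_i^{-1}\beta$ is supported in $\beta(B)$, the last expression agrees with $\alpha_i$ on $B$. So $\alpha_1$ and $\alpha_2$ commute on $B$, and hence on $Y$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:supports}
If $\supp_X(\delta) \subseteq \supp_X(\gamma)$, then $\supp_Y(\delta) \subseteq \supp_Y(\gamma)$.
\end{proposition}
\begin{proof}
Otherwise $\delta$ displaces a non-empty open set $B \subseteq Y \setminus \supp_Y(\gamma)$. Choose non-commuting involutions $\sigma, \tau$ supported in $B$. By Lemma~\ref{lem:piece},
\begin{equation}\label{eq:commute}
\gamma \text{ commutes with } \sigma, \text{ with } \tau, \text{ and with all their $X$-pieces.}
\end{equation}

The element $[\sigma,\tau] \neq 1$ is supported in $B$, so it does not commute with $\delta$. Its support in $X$ therefore meets $\supp_X(\delta)$, and hence $\supp_X(\gamma)$. So some $x \in X$ is moved by both $\gamma$ and $[\sigma,\tau]$, that is, $\gamma(x) \neq x$ and $\sigma\tau(x) \neq \tau\sigma(x)$. If we had $\sigma(x) = \gamma^j(x)$ and $\tau(x) = \gamma^k(x)$ with $j,k \in \{0,1\}$, then~\eqref{eq:commute} would give $\sigma\tau(x) = \gamma^{j+k}(x) = \tau\sigma(x)$. We may thus assume that $x$, $\tau(x)$ and $\gamma(x)$ are distinct.

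Choose an open set $A \ni x$ such that $A$, $\tau(A)$ and $\gamma(A)$ are pairwise disjoint. By (I2), some nontrivial $X$-piece of $\tau$ is supported in $A \cup \tau(A)$. Its support meets $A$, being $\tau$-invariant, but misses $\gamma(A)$. So this piece does not commute with $\gamma$, contradicting~\eqref{eq:commute}.
\end{proof}

\subsection{Reconstructing the space}

\begin{proof}[Proof of Theorem~\ref{thm:spatial}]
For a point $p$ of $X$ or $Y$, let $\Sigma(p)$ be the set of elements of $\Gamma$ whose support contains $p$. Both spaces have more than one point by (I1). So (I3) shows that $\Sigma(p) \neq \emptyset$, and that
\begin{equation}\label{eq:separate}
\Sigma(p) \subseteq \Sigma(q) \implies p = q \qquad \text{for $p,q$ in the same space.}
\end{equation}

Let $x \in X$. Given $\gamma_1, \dots, \gamma_n \in \Sigma(x)$, the non-empty open set $\bigcap_i \supp_X(\gamma_i)$ contains the support of some $\delta \neq 1$. By Proposition~\ref{prop:supports}, $\bigcap_i \supp_Y(\gamma_i)$ contains $\supp_Y(\delta) \neq \emptyset$. Since supports are compact, there is a point $y \in Y$ with $\Sigma(x) \subseteq \Sigma(y)$. By symmetry there is $x' \in X$ with $\Sigma(y) \subseteq \Sigma(x')$. Now \eqref{eq:separate} gives $x' = x$, so $\Sigma(x) = \Sigma(y)$, and $y$ is the only such point. The same holds with $X$ and $Y$ interchanged. Hence the rule
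\[ \Sigma(\phi(x)) = \Sigma(x) \]
defines a bijection $\phi \colon X \to Y$. It is equivariant because $\Sigma(\gamma(p)) = \gamma\Sigma(p)\gamma^{-1}$, and it maps $\supp_X(\gamma)$ onto $\supp_Y(\gamma)$ for each $\gamma \in \Gamma$.

Finally, let $A$ be an open neighbourhood of a point $p$ in either space. By (I3), the compact sets $\supp(\gamma) \setminus A$ with $\gamma \in \Sigma(p)$ have empty intersection, so finitely many of them do. Thus the supports form a subbasis in each space, and $\phi$ is a homeomorphism.
\end{proof}

\begin{remark}
Theorem~\ref{thm:spatial} contains both spatial realization theorems of \cite[Section~6]{NO}, since $K^I$ contains the classes $K^F$ and $K^{LCC}$ defined there. For $K^F$, condition (F1) gives (I1) and (I3), while (F2) gives (I2). For $K^{LCC}$, the involutions provided by (K4) give (I2). They also give (I1) in combination with (K2), and (I3) in combination with (K5). On the other hand, we rely on supports being compact and open, which the theorems of Rubin and Fremlin do not require.
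\end{remark}

\section{Isomorphism theorems for ample groupoids}\label{sec:iso}

\begin{theorem}\label{thm:main}
For $i = 1,2$, let $\GG_i$ be a non-wandering effective ample Hausdorff groupoid, and let $\DD(\tfg{\GG_i}) \leq \Gamma_i \leq \tfg{\GG_i}$. Assume for each $i$ that
\begin{enumerate}
\item[(a)] all $\GG_i$-orbits have at least three points and $\Gamma_i = \tfg{\GG_i}$, or
\item[(b)] all $\GG_i$-orbits have at least four points.
\end{enumerate}
Then every group isomorphism $\Gamma_1 \to \Gamma_2$ is spatial, and the homeomorphism implementing it extends to an isomorphism of topological groupoids $\GG_1 \to \GG_2$.
\end{theorem}
\begin{proof}
Fix $i$ and put $X = \GG_i^{(0)}$. Then $(\Gamma_i,X)$ is a space-group pair by Lemma~\ref{lem:germ}. By Theorem~\ref{thm:spatial} and Proposition~\ref{prop:germs}, it suffices to show that it belongs to $K^I$.

Lemma~\ref{lem:cut} gives (I2). It also gives (I1), since every non-empty open set contains the support of a transposition, and this has a nontrivial piece in $\Gamma_i$. For (I3), let $x \neq y$. In case~(a) the orbit of $x$ has a point outside $\{x,y\}$, so some transposition supported in $X \setminus \{y\}$ moves $x$. In case~(b) it has two such points, and Lemma~\ref{lem:three} gives an element of $\Gamma_i$ supported in $X \setminus \{y\}$ that moves $x$.
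\end{proof}

\begin{proof}[Proof of Theorems~\ref{intro:min}, \ref{intro:nw} and~\ref{intro:comm}]
Isomorphic groupoids have isomorphic topological full groups, and isomorphic groups have isomorphic commutator subgroups. The remaining assertions of Theorems~\ref{intro:nw} and~\ref{intro:comm} follow from cases (a) and (b) of Theorem~\ref{thm:main}, respectively. In a Hausdorff space without isolated points, a dense set has infinitely many points in every non-empty open set. So the groupoids in Theorem~\ref{intro:min} are non-wandering with infinite orbits, and case~(b) applies to them.
\end{proof}

\begin{remark}
The two isomorphism theorems for graph groupoids \cite[Theorems~10.10 and~10.11]{NO} are also instances of cases (b) and (a), respectively. Their hypotheses on the graphs are translated into hypotheses on orbits in \cite[Proposition~10.7 and Lemma~10.9]{NO}.
\end{remark}

We end by showing that a single orbit with three points can destroy spatial realization for the commutator subgroup. The example does not decide whether that subgroup still determines the groupoid up to isomorphism.

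\begin{example}\label{ex:three}
Let $\mathcal{K}$ be the tail equivalence groupoid on $C = \{0,1\}^{\mathbb{N}}$. Let $\mathcal{H}$ be the disjoint union $\mathbb{N} \times \mathcal{K}$ of copies of $\mathcal{K}$ with one unit $\infty$ adjoined, so that its unit space $Z$ is the one-point compactification of $\mathbb{N} \times C$. Let $\GG$ be the product of $\mathcal{H}$ and the full equivalence relation on $\mathbb{Z}/3$. This is a non-wandering effective ample Hausdorff groupoid over the Cantor set $X = Z \times \mathbb{Z}/3$. Its only finite orbit is $P = \{\infty\} \times \mathbb{Z}/3$.

Each $\gamma \in \tfg{\GG}$ preserves the sets $X_n = \{n\} \times C \times \mathbb{Z}/3$. For all large $n$ it acts on $X_n$ by permuting the last coordinate just as it does on $P$. If $\gamma \in \DD(\tfg{\GG})$, then this permutation is even, so it is a translation of $\mathbb{Z}/3$. Define a bijection $\theta$ of $X$ that fixes $P$ pointwise by
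\[ \theta(n,c,j) = (n,c,j+n). \]
Let $\theta_N \in \tfg{\GG}$ equal $\theta$ on the sets $X_n$ with $n \leq N$, and the identity elsewhere. For $\gamma \in \DD(\tfg{\GG})$ we have $\theta^{\pm 1}\gamma\theta^{\mp 1} = \theta_N^{\pm 1}\gamma\theta_N^{\mp 1}$ when $N$ is large. Hence conjugation by $\theta$ is an automorphism of $\DD(\tfg{\GG})$.

Suppose that a homeomorphism $\phi$ implements it. Then the bijection $\psi = \theta^{-1}\phi$ commutes with $\DD(\tfg{\GG})$. If $\psi(x) \neq x$ for some $x \notin P$, then Lemma~\ref{lem:three} gives an element of $\DD(\tfg{\GG})$ that moves $x$ and fixes $\psi(x)$, which is impossible. So $\phi = \theta$ outside $P$. But $(n,c,0) \to (\infty,0)$ as $n \to \infty$, whereas $\theta(n,c,0)$ has no limit. Hence the automorphism is not spatial.
\end{example}

\end{document}
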